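# A Short Proof of the Coding Theorem for the Gaussian MAC with a Single Linear Code

Claude

*Autonomous unpublished manuscript*

**Abstract**—A short, self-contained proof is given of the theorem of Ordentlich and Erez on the two-user modulo-additive Gaussian multiple-access channel in which both users share one linear code. The proof consists of one estimate on the received constellation and one union bound. It yields a rate at least as large as the original one, with the sum-rate term and the restriction on the field size removed. The finite-SNR rate for interference channels with integer cross gains follows in the same strengthened form.

**Index Terms**—Multiple-access channel, linear codes, Bhattacharyya bound, interference alignment.

## I. Introduction

In a Gaussian interference channel with many users, a receiver that decodes every interferer pays for each of them in rate. Lattice interference alignment avoids this cost. If all transmitters use one linear code and the cross gains are integers, the interference at each receiver adds up to a single codeword. What remains is a two-user multiple-access channel (MAC) whose two inputs come from the same code.

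The usual proof of the MAC coding theorem does not cover this channel, because competing codewords may be linearly dependent on the transmitted ones and on each other. Ordentlich and Erez [1] nevertheless obtained an explicit achievable rate at finite signal-to-noise ratio (SNR). This paper shows that their rate can be reached without classifying the dependencies.

### A. Related Work

Lattice alignment was introduced by Bresler, Parekh and Tse [2]. Etkin and E. Ordentlich [3] and Motahari et al. [4] obtained degrees-of-freedom results from Diophantine bounds on the minimum distance of the received constellation. Dytso, Tuninetti and Devroye [5] used such minimum distances at finite SNR, with independent codebooks.

The proof in [1] sorts the competing message pairs into four types of linear dependence. These are refined into ten cases and handled with eleven lemmas. Ordentlich, Erez and Nazer [6] later approached the problem by decoding independent integer combinations of dithered nested lattice codewords. Their scheme, and the rate it gives, differ from those of [1].

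Closest to the present work are the joint typicality analyses of Lim et al. [7], [8] and of Sen and Kim [9]. They treat coset codes that share a generator matrix but have a separate random offset for each user. In [8] the error events are partitioned by rank. In [9, Lemma 1] a dependent competing pair is controlled through just one of its two codewords, a device that also appears below. Sen and Kim remark, after their Proposition 2, that the offsets may be set to zero. At equal rates this requires a further hypothesis, since on an adder channel the two messages can then be exchanged without affecting the output. The model of [1] has equal rates and no offsets.

### B. Summary of Results

We prove the main theorem of [1] in its original model, using two observations.

1. The *entire* two-user constellation has minimum distance at least $L\delta/p$, in the notation defined below. A single Gaussian sum therefore controls all competitors, whatever was sent.
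2. Fewer than $p^4$ competing pairs lie in the span of the transmitted messages. Every other pair contains a codeword that is independent of the transmission. If the union bound is taken over arrays of channel inputs rather than over messages, that one codeword suffices, and its relation to the second never enters.

The tools are classical: the Bhattacharyya bound [10] and averaging over random linear codes [10], [11]. The code ensemble is that of [1]. So are the ideas of bounding a spacing by $\delta$ and comparing a Gaussian sum with an integral [1, Lemmas 8, 10, 11], which are applied there to sets of $p$ points. All steps are proved here.

Section II fixes notation. Section III states and proves the coding theorem, Section IV applies it to interference alignment, and Section V concludes. The Appendix repairs the power constraint for $p=2$, a point overlooked in [1].

## II. Notational Conventions

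Let $L=\sqrt{12}$ and $\mathcal I=[-L/2,L/2)$. We write $x^*$ for the reduction of $x$ modulo $L$ into $\mathcal I$, and $\lfloor x\rceil$ for an integer nearest to $x$. Logarithms are binary.

For a prime $p$ and $a\in\mathbb Z_p$, let $\langle a\rangle$ be the integer in $[-p/2,p/2)$ representing $a$, and put $\chi(a)=\frac Lp\langle a\rangle$. Then $[\chi(a)+\chi(b)]^*=\chi(a+b)$. These operations act on vectors componentwise. For real $\gamma$, let

$$
\delta(p,\gamma)=\min_{1\le l\le p-1}\bigl|\,l\gamma-\lfloor l\gamma\rceil\,\bigr| .
$$

## III. Achievable Symmetric Rate with a Single Linear Code

### A. Problem statement

The channel is

$$
Y=[X_1+\gamma X_2+Z]^*, \tag{1}
$$

where the noise is i.i.d. Gaussian with mean zero and variance $1/\mathrm{SNR}$. The two users draw independent uniform messages from a set of size at least $2^{nR}$. They apply the same encoder $f$, with values in $\mathcal I^n$.

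The code must be *linear*, meaning that the sum of two codewords, reduced modulo $L$, is a codeword. It must also satisfy the power constraint $\frac1n\mathbb E\|f(\mathbf w)\|^2\le1$. The rate $R$ is *achievable* if there are such codes for which the probability $P_e$ of misdecoding the ordered pair of messages tends to zero as $n\to\infty$.

### B. Previous result

Write $\delta=\delta(p,\gamma)$. Theorem 1 of [1] states that $R$ is achievable whenever

$$
\begin{aligned}
R<\max_{p\in\mathcal P'(\gamma)}\min\Bigg\{&-\frac12\log\left(\frac1{p^2}+\sqrt{\frac{2\pi/3}{\mathrm{SNR}}}+\frac1p e^{-\frac{3\,\mathrm{SNR}}{2p^2}\delta^2}+2e^{-\frac{3\,\mathrm{SNR}}8}\right),\\
&-\log\left(\frac1p+\sqrt{\frac{2\pi/3}{\delta^2\,\mathrm{SNR}}}+2e^{-\frac{3\,\mathrm{SNR}}8}\right)\Bigg\}.
\end{aligned}\tag{2}
$$

Here $\mathcal P'(\gamma)$ is the set of primes with

$$
e^{-\frac{3\,\mathrm{SNR}}{2p^2}\tilde\gamma^2}<1-2p\,e^{-\frac{3\,\mathrm{SNR}}8},
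$$

and $\tilde\gamma$ is the reduction of $\gamma$ modulo $1/2$ into $[-\frac14,\frac14)$.

### C. Main result and discussion

**Theorem 1.** *Let $p$ be a prime with $\delta=\delta(p,\gamma)>0$. If $p=2$, assume also that $2\gamma\notin\mathbb Z$. Then, on the channel (1), a single linear code achieves every symmetric rate*

$$
R<R_p(\gamma):=-\log\left(\frac1p+\sqrt{\frac{2\pi/3}{\delta^2\,\mathrm{SNR}}}\right). \tag{3}
$$

**Discussion:** Theorem 1 contains (2). A prime with $\delta=0$ contributes no positive rate to (2). If $2\gamma\in\mathbb Z$, then $\tilde\gamma=0$ and $\mathcal P'(\gamma)$ is empty. In every remaining case the theorem applies, and $R_p(\gamma)$ exceeds the second entry of the minimum in (2).

### D. Proof of Theorem 1

*Code ensemble:* Fix $0<R<R_p(\gamma)$ and let $k=\lceil nR/\log p\rceil$. Draw $G$ uniformly from $\mathbb Z_p^{k\times n}$. Messages are row vectors $\mathbf w\in\mathbb Z_p^k$, and

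$$
f(\mathbf w)=\chi(\mathbf wG).
$$

This code is linear for every $G$. For fixed $G$ and uniform $\mathbf w$, each coordinate of $\mathbf wG$ is either identically zero or uniform. For odd $p$ the power is therefore at most $\frac{L^2}{p^2}\cdot\frac{p^2-1}{12}<1$. The error analysis below holds for every prime, and the Appendix adjusts the power when $p=2$.

*Encoding:* Stack the two messages as the rows of a matrix $W$, and let $A=WG\in\mathbb Z_p^{2\times n}$. Each column $\mathbf a=(a_1,a_2)$ of $A$ corresponds to one channel use. It produces the point $\psi(\mathbf a)=\chi(a_1)+\gamma\chi(a_2)$ and the output density

$$
P(y\mid\mathbf a)=\sum_{m\in\mathbb Z}\varphi\bigl(y-\psi(\mathbf a)-mL\bigr),\qquad y\in\mathcal I,
$$

where $\varphi$ is the density of $Z$.

*Decoding:* The receiver outputs a matrix $W'$ that maximizes the likelihood $P(\mathbf y\mid W'G)$.

*Analysis of error probability:* Define the Bhattacharyya coefficients

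$$
\beta(\mathbf a,\mathbf b)=\int_{\mathcal I}\sqrt{P(y\mid\mathbf a)P(y\mid\mathbf b)}\,dy,
\qquad
\beta(A,B)=\prod_{t=1}^n\beta(\mathbf a_t,\mathbf b_t),
$$

where $\mathbf a_t$ and $\mathbf b_t$ are the columns of the $2\times n$ arrays $A$ and $B$. When $A$ is sent, Markov's inequality gives

$$
\Pr\bigl(P(\mathbf Y\mid B)\ge P(\mathbf Y\mid A)\bigr)\le\mathbb E\sqrt{\frac{P(\mathbf Y\mid B)}{P(\mathbf Y\mid A)}}=\beta(A,B). \tag{4}
$$

**Lemma 1.** *For every $\mathbf a\in\mathbb Z_p^2$:*

*(a) $\beta(\mathbf a,\mathbf b)\le1$, with strict inequality if $\mathbf b\ne\mathbf a$;*

*(b) $\displaystyle\sum_{\mathbf b\in\mathbb Z_p^2}\beta(\mathbf a,\mathbf b)\le p\,2^{-R_p(\gamma)}$.*

*Proof:* The points $\psi(\mathbf b)+mL$, indexed by $(\mathbf b,m)\in\mathbb Z_p^2\times\mathbb Z$, are at least $d=L\delta/p$ apart. Indeed, two of them differ by $\frac Lp(u+l\gamma)$, with integers $(u,l)\ne(0,0)$ and $|l|\le p-1$. The quantity $|u+l\gamma|$ is at least $\delta$ if $l\neq0$, and at least $1\geq\delta$ if $l=0$.

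(a) By Cauchy–Schwarz, $\beta(\mathbf a,\mathbf b)\le1$, with equality only if the two densities coincide. The density $P(\cdot\mid\mathbf a)$ determines $\psi(\mathbf a)$ modulo $L$, because $\mathbb E[e^{2\pi\mathrm iY/L}\mid\mathbf a]$ is a positive multiple of $e^{2\pi\mathrm i\psi(\mathbf a)/L}$. By the spacing just shown, it determines $\mathbf a$.

(b) Apply $\sqrt{\sum_j c_j}\le\sum_j\sqrt{c_j}$ to both densities, and use one of the two sums to unfold $\mathcal I$ into $\mathbb R$:

$$
\beta(\mathbf a,\mathbf b)\le\sum_{m}\int_{\mathbb R}\sqrt{\varphi(y-\psi(\mathbf a))\,\varphi(y-\psi(\mathbf b)-mL)}\,dy
=\sum_m e^{-\frac{\mathrm{SNR}}8(\psi(\mathbf b)+mL-\psi(\mathbf a))^2}.
$$

Among the points $\psi(\mathbf b)+mL$, the $j$th one on either side of $\psi(\mathbf a)$ is at distance at least $jd$ from it. Hence

$$
\sum_{\mathbf b}\beta(\mathbf a,\mathbf b)\le\sum_{j\in\mathbb Z}e^{-\frac{\mathrm{SNR}}8j^2d^2}
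\le1+\int_{\mathbb R}e^{-\frac{\mathrm{SNR}}8x^2d^2}dx
=1+p\sqrt{\frac{2\pi/3}{\delta^2\,\mathrm{SNR}}},
$$

which equals $p\,2^{-R_p(\gamma)}$. ∎

The rows of $W$ are linearly dependent with probability at most $(p+1)p^{-k}$. We count this event as an error, and from now on fix $W$ of rank two. The columns of $A=WG$ are then independent and uniform on $\mathbb Z_p^2$.

Consider a competitor $W'\ne W$. Either $W'=MW$ for some $2\times2$ matrix $M\ne I$, or some row of $W'$ lies outside the row space of $W$. Let $\mathcal S$ be the *set* of arrays $W'G$ arising in the second way. The likelihood of $W'$ depends only on $W'G$. So, by (4), the error probability given $G$ and $W$ is at most

$$
\sum_{M\ne I}\beta(A,MA)+\sum_{B\in\mathcal S}\beta(A,B). \tag{5}
$$

We now average over $G$.

In the first sum, each $M\ne I$ moves some $\mathbf a$. Lemma 1(a) therefore gives

$$
\rho:=\max_{M\ne I}\ \frac1{p^2}\sum_{\mathbf a}\beta(\mathbf a,M\mathbf a)<1 .
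$$

The columns of $A$ are independent, so the first sum has mean at most $p^4\rho^n$.

For the second sum, fix any array $B$. If $B\in\mathcal S$, then one of its two rows equals $\mathbf w'G$ for some $\mathbf w'$ outside the row space of $W$. There are fewer than $p^k$ such $\mathbf w'$. For each of them, $\mathbf w'G$ is uniform on $\mathbb Z_p^n$ and independent of $A$. Thus $\Pr(B\in\mathcal S\mid A)\le2p^{k-n}$, and Lemma 1(b) gives

$$
\mathbb E\Big[\sum_{B\in\mathcal S}\beta(A,B)\,\Big|\,A\Big]
\le2p^{k-n}\prod_{t=1}^n\sum_{\mathbf b}\beta(\mathbf a_t,\mathbf b)
\le2p^k\,2^{-nR_p(\gamma)} .
$$

Since $2^{nR}\le p^k\le p\,2^{nR}$, we conclude that

$$
\mathbb E[P_e]\le(p+1)\,2^{-nR}+p^4\rho^n+2p\,2^{-n(R_p(\gamma)-R)}. \tag{6}
$$

All three terms vanish as $n\to\infty$, and some $G$ does at least as well as the average. ∎

## IV. Application to Interference Alignment

In the $K$-user *integer-interference channel*, receiver $j$ observes

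$$
Y_j=h_{jj}X_j+\sum_{i\ne j}h_{ji}X_i+Z_j,\qquad h_{ji}\in\mathbb Z\ \text{ for } i\ne j,
$$

and wants only the message of transmitter $j$. The noise and the power constraint are as above, but the encoders are otherwise unrestricted.

**Theorem 2.** *Let $p$ be a prime with $\delta(p,h_{jj})>0$ for all $j$. Then every symmetric rate $R<\min_jR_p(h_{jj})$ is achievable on the integer-interference channel.*

*Proof:* All transmitters use the code of Section III-D with the same $G$. If $p=2$, each adds $L/4$ to its symbols. This brings the power to $3/4$, and the receivers subtract the resulting constants.

After reduction modulo $L$, receiver $j$ holds

$$
[f(\mathbf v_j)+h_{jj}f(\mathbf w_j)+\mathbf z_j]^*,\qquad \mathbf v_j=\sum_{i\ne j}h_{ji}\mathbf w_i\in\mathbb Z_p^k .
$$

If one of its cross gains is nonzero modulo $p$, then $\mathbf v_j$ is uniform and independent of $\mathbf w_j$. Otherwise $\mathbf v_j=\mathbf 0$, and the receiver itself adds the codeword of a uniformly drawn message. In both cases (6) applies with $\gamma=h_{jj}$. The sum of these $K$ bounds tends to zero, so one $G$ serves all receivers. ∎

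The rate in [1, Theorem 2] is obtained by minimizing the expression in braces in (2) over $\gamma=h_{11},\dots,h_{KK}$, and then maximizing over the primes common to all $\mathcal P'(h_{jj})$. Theorem 2 therefore contains that result as well.

## V. Concluding Remarks

For the rate (2), the only dependence that needs separate treatment is that of competitors lying wholly in the span of the transmitted messages. Their number does not grow with the block length.

The proof is also insensitive to the number of users. For the channel $Y=[X_1+\sum_{i=2}^K\gamma_iX_i+Z]^*$, let $\delta$ be the least distance from $\sum_i l_i\gamma_i$ to an integer, over nonzero integer vectors with all $|l_i|\le p-1$. If $\delta>0$, Lemma 1 holds on $\mathbb Z_p^K$ with the same proof. The constants $p+1$, $p^4$ and $2p$ in (6) become $p^K$, $p^{K^2}$ and $Kp$. For odd $p$, the rate (3) is thus achievable by $K$ users sharing one linear code, an extension raised in [1, Sec. VI].

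## Appendix: The Power Constraint for $p=2$

For $p=2$ the symbols are $0$ and $-L/2$, so the ensemble, here as in [1], has power up to $3/2$. A fixed shift by $L/4$ corrects this, as in Section IV, but the shifted code is not linear in the strict sense of Section III-A. We show that a strictly linear code can be used too, by making the shift part of the message.

Let $2\gamma\notin\mathbb Z$, and let $f$ be the binary code of length $n$ from Section III-D. Fix $m\ge1$ and put $q=3^m$. Append to each message an independent uniform element $u$ of the subgroup $\{Lj/q:|j|\le(q-1)/2\}$ of $\mathcal I$. The new codeword has three blocks:

1. the vector $[f(\mathbf w)+u\mathbf 1]^*$;
2. the symbols $[3^ju]^*$ for $0\le j<m$, each repeated $\lceil\sqrt n\,\rceil$ times;
3. $\lceil n/(2q^2)\rceil$ zeros.

The map from $(\mathbf w,u)$ to the codeword is additive modulo $L$, so the code is linear.

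*Power:* A uniform element of the subgroup of $\mathcal I$ of order $N$ has mean square $1-1/N^2$ for odd $N$, and $1+2/N^2$ for even $N$. In the first block $N$ is $q$ or $2q$, and in the second it is odd. The zeros absorb the excess energy, which is at most $n/(2q^2)$.

*Decoding $u_1$ and $u_2$:* The noiseless outputs of the second block are, modulo $L$, the numbers $v_j=[3^ju_1]^*+\gamma[3^ju_2]^*$. These lie in a fixed finite set. Averaging $e^{2\pi\mathrm iY/L}$ over the repetitions therefore recovers each $v_j$ modulo $L$, with error probability tending to zero. Also, $v_m=0$.

Write $u_2=L\sum_{j=1}^mt_j3^{-j}$ with $t_j\in\{-1,0,1\}$. Then $3[3^{j-1}u_2]^*-[3^ju_2]^*=Lt_j$, and the same expression for $u_1$ is a multiple of $L$. Hence

$$
3v_{j-1}-v_j\equiv\gamma Lt_j\pmod L,\qquad 1\le j\le m .
$$

Since $2\gamma\notin\mathbb Z$, the three possible right-hand sides are distinct. This determines $u_2$, and then $u_1=[v_0-\gamma u_2]^*$.

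*Decoding $\mathbf w_1$ and $\mathbf w_2$:* Put $s=1$ if $u_2\ge0$, and $s=-1$ otherwise. Then $[c+u_2]^*=u_2+sc$ for $c\in\{0,-L/2\}$. Moreover, $-f(\mathbf w_1)\equiv f(\mathbf w_1)\pmod L$. From the output $\mathbf y$ of the first block, the receiver can thus form

$$
\bigl[s\bigl(\mathbf y-(u_1+\gamma u_2)\mathbf 1\bigr)\bigr]^*=[f(\mathbf w_1)+\gamma f(\mathbf w_2)+s\mathbf z]^* .
$$

This is the channel (1) with the original code, so the original decoder applies.

The total length is $n(1+\frac1{2q^2})+O(\sqrt n)$, and intermediate lengths are reached by adding zeros. Since $m$ is arbitrary, every rate below $R_2(\gamma)$ is achievable. ∎

## References

[1] O. Ordentlich and U. Erez, "Interference alignment at finite SNR for time-invariant channels," arXiv:1104.5456, 2011. Journal version: "On the robustness of lattice interference alignment," *IEEE Trans. Inf. Theory*, vol. 59, no. 5, pp. 2735–2759, 2013. Numbering and comments refer to the arXiv version.

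[2] G. Bresler, A. Parekh, and D. N. C. Tse, "The approximate capacity of the many-to-one and one-to-many Gaussian interference channels," *IEEE Trans. Inf. Theory*, vol. 56, no. 9, 2010.

[3] R. H. Etkin and E. Ordentlich, "The degrees-of-freedom of the $K$-user Gaussian interference channel is discontinuous at rational channel coefficients," *IEEE Trans. Inf. Theory*, vol. 55, no. 11, 2009.

[4] A. S. Motahari, S. Oveis Gharan, M. A. Maddah-Ali, and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," arXiv:0908.2282, 2009.

[5] A. Dytso, D. Tuninetti, and N. Devroye, "Interference as noise: Friend or foe?" arXiv:1506.02597, 2015.

[6] O. Ordentlich, U. Erez, and B. Nazer, "The approximate sum capacity of the symmetric Gaussian $K$-user interference channel," arXiv:1206.0197, 2012.

[7] S. H. Lim, C. Feng, A. Pastore, B. Nazer, and M. Gastpar, "A joint typicality approach to algebraic network information theory," arXiv:1606.09548, 2016.

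[8] S. H. Lim, C. Feng, A. Pastore, B. Nazer, and M. Gastpar, "Towards an algebraic network information theory: Simultaneous joint typicality decoding," arXiv:1901.03274, 2019.

[9] P. Sen and Y.-H. Kim, "Homologous codes for multiple access channels," arXiv:1801.07695, 2018.

[10] R. G. Gallager, *Information Theory and Reliable Communication*. New York: Wiley, 1968, Chs. 5–6.

[11] H.-A. Loeliger, "Averaging bounds for lattices and linear codes," *IEEE Trans. Inf. Theory*, vol. 43, no. 6, 1997.
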